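\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumitem,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bf}{\mathcal{B}}
\newcommand{\Wf}{\mathcal{W}}
\newcommand{\DV}{\operatorname{cr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Isothermic Checkerboard Patterns via Affine Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}

This paper gives a short proof of Dellinger's theorem on Koenigs and isothermic checkerboard patterns. For a conjugate pattern, the existence of conics of Koenigs, the equality of Laplace invariants, an angle condition, the existence of a nontrivial conformal Combescure transform and the existence of a nontrivial dual are equivalent. Principal patterns with these properties keep them under dualization and under M\"obius transformations.

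The proof uses the affine relation between the four vertices of a planar face. Each of the five properties says that these relations can be scaled to form a skew-symmetric matrix, and both invariance statements follow from this.

\section{Introduction}

The edge midpoints of a quadrilateral net form a checkerboard pattern, in which half of the faces are parallelograms \cite{PJWP}. Dellinger \cite{Del} defined Koenigs patterns by applying Doliwa's conic condition \cite{Dol} to these parallelograms. His main result has two parts. The first identifies Koenigs patterns with those that have equal Laplace invariants, and with those that can be dualized \cite[Theorems 32, 35, 41]{Del}. The second states that principal Koenigs patterns, called isothermic, are preserved by dualization and by M\"obius transformations \cite[Corollary 47, Theorem 48]{Del}. We prove the first part in Theorems \ref{thm:local} and \ref{thm:dual} and the second in Theorem \ref{thm:iso}. From \cite{Del} we take only definitions.

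Most of the work in \cite{Del} goes into the first part. The conic is linked to the Laplace invariants by a $6\times6$ determinant and four cross-ratio computations. Duality is linked to an angle condition by a trigonometric recursion for edge lengths. The angle condition is then linked to the conic by four slope formulas and the inscribed angle theorem for hyperbolas.

We replace these computations by two observations. First, the equation of a conic through the two points at infinity of a parallelogram is affine along each side, and its values at the four corners are arbitrary. Second, rescaled parallelograms still fit around a face exactly when the differences of the scaling factors are an affine relation between the vertices of that face.

Several ingredients are known. Doliwa \cite{Dol} studies his Koenigs nets through the coefficients of the Laplace equation, and Bobenko and Suris \cite{BS} characterize theirs by a closed multiplicative one-form. Coefficients of relations are treated as edge weights, with gauge invariant products around faces, by Affolter, Glick, Pylyavskyy and Ramassamy \cite{AGPR}. Up to signs our skew weights are self-stresses, and Lam and Pinkall \cite{LP} prove the M\"obius invariance of their isothermic triangulated surfaces by transforming a self-stress much as we do. Lemma \ref{lem:skew} is Kolmogorov's cycle criterion with a sign, and the conic criterion is a form of Carnot's theorem. Checkerboard patterns are also the subject of the thesis \cite{Thesis}, and their control nets are the binets of \cite{AT}. Work on Koenigs binets and their duals by Affolter, Dellinger and Techter is announced in \cite{AT,AF} and presented in the slides \cite{Slides}, which also start from the Laplace equation. Our comparison is with the arXiv version of \cite{Del}, the only complete proof that was available to us.

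\section{Checkerboard patterns}

\subsection{Preliminaries}

A \emph{net} is a map $f:\Z^2\to\R^3$, $x\mapsto f_x$. For adjacent lattice points $x\sim y$ put $c_{xy}=\frac12(f_x+f_y)$. These points form the \emph{checkerboard pattern} $c$ with \emph{control net} $f$.

We list the corners $x_1,\dots,x_4$ of a lattice square $Q$ counterclockwise from the lower left, with indices modulo $4$, and abbreviate $f_i=f_{x_i}$ and $c_i=c_{x_ix_{i+1}}$. The \emph{first order face} $\Bf_Q=(c_1,c_2,c_3,c_4)$ is a parallelogram with edge vectors
\[
u=c_2-c_1=\tfrac12(f_3-f_1),\qquad v=c_3-c_2=\tfrac12(f_4-f_2).
\]
The \emph{second order face} $\Wf_x$ is the quadrilateral with vertices $c_{xy}$, $y\sim x$, in their cyclic order. Each edge of $c$ lies in one face of each kind.

We often \emph{integrate} over a square grid in the usual sense. Suppose that each oriented edge carries a bijection, that the reversed edge carries its inverse, and that the composition around every face is the identity. Then the composition along a path depends only on its ends, so a value at one vertex extends uniquely to the grid. For example, the point reflections $f_y=2c_{xy}-f_x$ can be integrated whenever all $\Bf_Q$ are parallelograms, so every such $c$ has a control net.

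\begin{defi}
The pattern $c$ is \emph{conjugate} if all $\Wf_x$ are planar, \emph{orthogonal} if $u\cdot v=0$ on all squares, and \emph{principal} if both hold. It is \emph{regular} if no three vertices of any $\Wf_x$ are collinear, that is, if consecutive edge vectors of $\Wf_x$ are always linearly independent.
\end{defi}

Regularity is implicit in \cite{Del}: without it the angle condition \eqref{eq:angle} below is not defined on all squares.

\subsection{Affine relations}

\begin{defi}
A \emph{relation at $x$} consists of four real numbers $w_{xy}$, $y\sim x$, with
\begin{equation}\label{eq:rel}
\sum_{y\sim x}w_{xy}=0,\qquad \sum_{y\sim x}w_{xy}f_y=0 .
\end{equation}
A \emph{skew weight} is a choice of a relation at every $x$ such that $w_{yx}=-w_{xy}$ for all $x\sim y$.
\end{defi}

Given the first equation in \eqref{eq:rel}, the second is equivalent to $\sum_y w_{xy}c_{xy}=0$. So relations depend on $c$ only. A nonzero relation exists if and only if $\Wf_x$ is planar, and a nonzero relation with a vanishing entry exists if and only if three vertices are collinear. Two independent relations can be combined into one of the latter kind. Hence \emph{$c$ is regular and conjugate if and only if at every $x$ the relations are the multiples of one relation without zero entries.}

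For such a pattern choose a nonzero relation at every $x$, write $w_{i,j}=w_{x_ix_j}$, and put
\[
\chi(Q)=\prod_{i=1}^4\frac{w_{i,i-1}}{w_{i,i+1}} .
\]
This number does not depend on the choice.

\begin{lem}\label{lem:skew}
A regular conjugate pattern has a nonzero skew weight if and only if $\chi(Q)=1$ for all $Q$. The skew weight is then unique up to a constant factor.
\end{lem}

\begin{proof}
The skew weights are the products $\tau_xw_{xy}$ for which $\tau_y=-(w_{xy}/w_{yx})\,\tau_x$ whenever $x\sim y$. A nonzero solution $\tau$ vanishes nowhere, and the four multipliers around $Q$ have product $1/\chi(Q)$. The claim follows by integration.
\end{proof}

\section{M\"obius transformations of checkerboard patterns}

M\"obius transformations act on an orthogonal pattern through spheres centered at the vertices of a control net. This construction is due to Techter \cite{Tec}, and we use the same lift to Minkowski space as \cite{Del,AT}.

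The sphere with center $f_x$ and squared radius $R_x\in\R$ is represented by
\[
S_x=(f_x,1,\sigma_x)\in\R^5,\qquad \sigma_x=|f_x|^2-R_x .
\]
We equip $\R^5$ with the form $\langle(a,s,t),(a',s',t')\rangle=2\,a\cdot a'-st'-ts'$ of signature $(4,1)$. Two spheres are orthogonal if $|f_x-f_y|^2=R_x+R_y$. This says $\langle S_x,S_y\rangle=0$, or
\begin{equation}\label{eq:orth}
\sigma_y=2f_x\cdot f_y-\sigma_x .
\end{equation}
A \emph{M\"obius representation} of $f$ is a choice of spheres satisfying \eqref{eq:orth} for all $x\sim y$. Going once around a square, \eqref{eq:orth} returns the initial value if and only if $(f_3-f_1)\cdot(f_4-f_2)=0$. So M\"obius representations exist if and only if $c$ is orthogonal.

In this model a M\"obius transformation is a linear isometry $M$ of $\R^5$ acting on representatives up to scale \cite{BSbook}. We write
\[
MS_x=\rho_x\tilde S_x,\qquad \tilde S_x=(\tilde f_x,1,\tilde\sigma_x).
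\]
The pattern $\tilde c$ of $\tilde f$ is a \emph{M\"obius transform} of $c$. It is defined when every image sphere has a finite center, that is, when the fourth coordinate $\rho_x$ of $MS_x$ is never zero.

\begin{lem}\label{lem:moeb}
Let $\tilde c$ be a M\"obius transform of a regular principal pattern $c$. Then
\begin{equation}\label{eq:transf}
\tilde w_{xy}=\rho_x\rho_y\,w_{xy}
\end{equation}
maps the relations of $c$ at $x$ bijectively to those of $\tilde c$, and $\tilde c$ is regular and principal.
\end{lem}

\begin{proof}
Fix $x$. By \eqref{eq:orth}, the four numbers $\sigma_y$ are the values of one affine function at the points $f_y$. Thus \eqref{eq:rel} is equivalent to $\sum_y w_{xy}S_y=0$. Since $M$ is an isometry, $\tilde S$ is a M\"obius representation of $\tilde f$. So $\tilde c$ is orthogonal, and the same equivalence holds for it. The bijection now follows from
\[
\sum_{y\sim x}\tilde w_{xy}\tilde S_y=\rho_x\,M\sum_{y\sim x}w_{xy}S_y .
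\]
In particular the relations of $\tilde c$ at $x$ are the multiples of one relation without zero entries.
\end{proof}

\section{Koenigs nets}\label{sec:koenigs}

In this section $c$ is regular and conjugate. We first show that each local form of the Koenigs condition in \cite{Del} is the equation $\chi(Q)=1$. Then we obtain Combescure transforms and duals by integrating a skew weight.

\subsection{Characterization of Koenigs nets}

We write $\ell(a,b)$ for the line through $a$ and $b$. The line of an edge $(a,b)$ of $\Wf_x$ meets the line of the opposite edge in a point $p\ne a,b$, possibly at infinity. The \emph{multiplicative one-form} of $c$ is the ratio of parallel vectors
\[
q(a,b)=\frac{b-p}{a-p},
\]
read as $1$ if $p$ is at infinity. It is \emph{closed} around a face if its product along the boundary is $1$.

Now fix a square $Q$. We use the following notation.
\begin{itemize}
\item The face $\Wf_{x_i}$ has vertices $c_{i-1},d_i,e_i,c_i$ in cyclic order. Its angles at $d_i$ and $e_i$ are $\beta_i$ and $\gamma_i$. They are measured from the next vertex to the previous one, in an orientation of the plane of the face. For a simple counterclockwise quadrilateral they are the interior angles.
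\item The other first order face at $c_i$ has edge lengths $|c_i-e_i|$ and $|c_i-d_{i+1}|$. Following the labeling of \cite{Del}, we define their ratio $r_i$ by $r_i^{(-1)^i}=|c_i-e_i|/|c_i-d_{i+1}|$.
\item The \emph{six points} of $Q$ are $p_i=\ell(c_{i-1},c_i)\cap\ell(d_i,e_i)$ for $i=1,\dots,4$, together with the points at infinity $p_u,p_v$ in the directions $u,v$.
\item The homothety with center $f_i$ and factor $2$ takes $p_i$ to the point $P_i$ in which $\ell(f_{i-1},f_{i+1})$ meets the line through the other two neighbors of $f_i$. The \emph{Laplace invariants} of $Q$ are
\[
H=\DV(f_2,f_4,P_1,P_3),\qquad K=\DV(f_1,f_3,P_2,P_4),
\]
where $\DV(a,b,p,p')=\frac{a-p}{b-p}\cdot\frac{b-p'}{a-p'}$.
\end{itemize}

\begin{defi}[{\cite[Definition 29, Remark 36]{Del}}]
The pattern $c$ is \emph{Koenigs} if the six points lie on a conic for every square where they are distinct, and $H=K$ for every other square.
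\end{defi}

As in the determinant criterion of \cite{Del}, a conic is given by any nonzero quadratic form.

\begin{thm}\label{thm:local}
The one-form $q$ is closed around every second order face. For a square $Q$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\chi(Q)=1$.
\item $q$ is closed around $\Bf_Q$.
\item $H=K$.
\item The angle condition holds:
\begin{equation}\label{eq:angle}
\prod_{i=1}^4\frac{\sin\gamma_i}{\sin\beta_i}\,r_i^{(-1)^i}=1 .
\end{equation}
\end{enumerate}
If the six points of $Q$ are distinct, these conditions are also equivalent to:
\begin{enumerate}[label=(\roman*),start=5]
\item The six points lie on a conic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(c_{xy},c_{xz})$ be an edge of $\Wf_x$, and let $g$ be the signed distance from the line of the opposite edge, within the plane of $\Wf_x$. Since $g$ is affine and vanishes at the other two vertices, a nonzero relation at $x$ gives $w_{xy}g(c_{xy})+w_{xz}g(c_{xz})=0$. Hence
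\begin{equation}\label{eq:q}
q(c_{xy},c_{xz})=\frac{g(c_{xz})}{g(c_{xy})}=-\frac{w_{xy}}{w_{xz}} .
\end{equation}
Around $\Wf_x$ the product of these quotients telescopes to $1$. For $q_i=q(c_{i-1},c_i)$, equation \eqref{eq:q} and the homothety at $f_i$ give
\begin{equation}\label{eq:qi}
q_i=-\frac{w_{i,i-1}}{w_{i,i+1}}
=\frac{|c_i-e_i|\sin\gamma_i}{|c_{i-1}-d_i|\sin\beta_i}
=\frac{f_{i+1}-P_i}{f_{i-1}-P_i}.
\end{equation}
By the first two expressions, $q_1q_2q_3q_4$ equals both $\chi(Q)$ and the left side of \eqref{eq:angle}. By the third, $H=q_1q_3$ and $K=1/(q_2q_4)$. So each of (i)--(iv) says $q_1q_2q_3q_4=1$.

Now let the six points be distinct. Then $u,v$ are independent and the $p_i$ are finite. Choose affine coordinates $(s,t)$ in which $\Bf_Q$ is the unit square. The conics through $p_u$ and $p_v$ are given by the nonzero polynomials
\[
h(s,t)=h_{11}st+h_{10}s+h_{01}t+h_{00}.
\]
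Polynomials of this form correspond bijectively to their four values $h(c_i)$, and they are affine on each line $\ell(c_{i-1},c_i)$. Therefore $h(c_i)-q_ih(c_{i-1})=(1-q_i)h(p_i)$, where $q_i\neq1$ because $p_i$ is finite. The conic thus contains $p_1,\dots,p_4$ if and only if
\begin{equation}\label{eq:conic}
h(c_i)=q_i\,h(c_{i-1}),\qquad i=1,\dots,4 .
\end{equation}
This cyclic system has a nonzero solution if and only if $q_1q_2q_3q_4=1$.
\end{proof}

Together with Lemma \ref{lem:skew} this gives the description that we use from now on.

\begin{cor}\label{cor:skew}
The pattern $c$ is Koenigs if and only if it has a nonzero skew weight.
\end{cor}

\subsection{Dualization}

Let $\varepsilon(Q)=(-1)^{k+l}$, where $(k,l)$ is the lower left corner of $Q$.

\begin{defi}
Let $c'$ be a checkerboard pattern with edge vectors $u',v'$. It is a \emph{conformal Combescure transform} of $c$ if $(u',v')=(\lambda u,\lambda v)$, and a \emph{dual} of $c$ if $(u',v')=(\mu u,-\mu v)$. Here $\lambda$ and $\mu$ are nowhere vanishing real functions on the squares. We call $c'$ \emph{trivial} if $\lambda$, respectively $\varepsilon\mu$, is constant.
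\end{defi}

Every pattern has a trivial dual, with control net $(-1)^{k+l}f_{(k,l)}$, so these duals must be excluded. In \cite{Del} this is done within the proof, by rejecting negative edge lengths. Remark \ref{rem:signs} shows that our formulation covers that convention.

\begin{thm}\label{thm:dual}
For a regular conjugate pattern $c$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item The angle condition \eqref{eq:angle} holds for every square.
\item $c$ has a nontrivial conformal Combescure transform.
\item $c$ has a nontrivial dual.
\item $c$ is Koenigs.
\end{enumerate}
In this case the conformal Combescure transforms and the duals each form a two-parameter family, up to translation.
\end{thm}

\begin{proof}
Theorem \ref{thm:local} gives (a) $\Leftrightarrow$ (d).

Let $\lambda$ be any real function on the squares, and multiply the edge vectors of each $\Bf_Q$ by $\lambda(Q)$. The first order faces remain closed. So the new vectors integrate to a pattern, unique up to translation, if and only if they sum to zero around every $\Wf_x$. In that case we call $\lambda$ \emph{admissible}. Put
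\begin{equation}\label{eq:diff}
w_{xy}=\lambda(\text{square to the left of }x\to y)-\lambda(\text{square to the right of }x\to y).
\end{equation}
Then $w_{yx}=-w_{xy}$ and $\sum_y w_{xy}=0$. Conversely, by integration over the dual grid, every $w$ with these two properties comes from a function $\lambda$, unique up to an additive constant. Let $y_1,\dots,y_4$ be the neighbors of $x$ in counterclockwise order, and let $Q_j$ be the square containing $y_j,x,y_{j+1}$. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{j=1}^4\lambda(Q_j)\,(c_{xy_j}-c_{xy_{j+1}})
=\sum_{j=1}^4\big(\lambda(Q_j)-\lambda(Q_{j-1})\big)\,c_{xy_j}
=\sum_{y\sim x}w_{xy}c_{xy}.
\end{equation}
Hence \emph{$\lambda$ is admissible if and only if $w$ is a skew weight.}

By Corollary \ref{cor:skew}, a nonconstant admissible function $\lambda_0$ exists if and only if $c$ is Koenigs. By the uniqueness in Lemma \ref{lem:skew}, the admissible functions are then $\lambda=A\lambda_0+B$ with $(A,B)\in\R^2$. They vanish nowhere if $(A,B)$ avoids countably many lines. This proves (b) $\Leftrightarrow$ (d) and gives the two-parameter family.

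For a dual we multiply $u$ by $\mu$ and $v$ by $-\mu$ instead. Around $\Wf_x$ the edges are alternately of type $u$ and type $v$, and $\varepsilon(Q_j)$ alternates as well. So the four factors are the values of $\varepsilon\mu$, up to a common sign. Thus $\mu$ defines a dual if and only if $\lambda=\varepsilon\mu$ defines a conformal Combescure transform. This proves (b) $\Leftrightarrow$ (c) and gives the second family.
\end{proof}

\begin{rem}
The proofs of Lemma \ref{lem:skew} and Theorems \ref{thm:local} and \ref{thm:dual} apply unchanged to a rectangular block of squares. Relations are then taken at interior lattice points, and the Koenigs condition is imposed on squares with four interior corners. A $3\times3$ block gives the statement for the patch around a single first order face.
\end{rem}

\begin{rem}\label{rem:signs}
We compare with the convention that scaling factors be positive. For large $B$ the factor $\lambda$ is positive on any given finite set of squares. A dual with $\mu>0$ on two adjacent squares is nontrivial, so its existence forces $c$ to be Koenigs.

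Conversely, let $c$ be Koenigs. The computation in \cite{Del} involves the first order faces of a square $Q$ and of the four squares $N_i$ across its edges $x_ix_{i+1}$. For a nonconstant admissible $\lambda$, equations \eqref{eq:qi} and \eqref{eq:diff} give
\[
q_i=\frac{\lambda(Q)-\lambda(N_{i-1})}{\lambda(Q)-\lambda(N_i)} .
\]
We can make $\mu=\varepsilon(A\lambda_0+B)$ positive on these five squares exactly when $\lambda_0(Q)$ lies above all $\lambda_0(N_i)$ or below all of them, that is, when all $q_i>0$. By \eqref{eq:q} this holds if the four faces $\Wf_{x_i}$ are convex, as in the configuration drawn in \cite{Del}.

In general, signed factors are needed. The net $f_{(k,l)}=((-2)^k,l,0)$ has the relation $(2,1,-4,1)$ at every point, listed counterclockwise from the right neighbor. So $(q_1,q_2,q_3,q_4)=(-\frac12,4,\frac14,-2)$ on every square. Its pattern is Koenigs, but has no dual with $\mu>0$.
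\end{rem}

\section{Isothermic nets}

It remains to combine the two preceding sections.

\begin{defi}
A regular checkerboard pattern is \emph{isothermic} if it is both principal and Koenigs.
\end{defi}

\begin{thm}\label{thm:iso}
Let $c$ be isothermic. Then $c$ has nontrivial duals, and all of them are isothermic. Every M\"obius transform of $c$ is isothermic.
\end{thm}

\begin{proof}
Nontrivial duals exist by Theorem \ref{thm:dual}. Let $c'$ be one, with factor $\mu$. Its edge vectors are nonzero multiples of those of $c$, so it is regular and principal. Moreover $c$ is a dual of $c'$ with factor $1/\mu$, and $\varepsilon/\mu=1/(\varepsilon\mu)$ is not constant. By Theorem \ref{thm:dual}, $c'$ is Koenigs.

A M\"obius transform $\tilde c$ is regular and principal by Lemma \ref{lem:moeb}. The factor $\rho_x\rho_y$ in \eqref{eq:transf} is symmetric in $x$ and $y$, so it turns a nonzero skew weight of $c$ into one of $\tilde c$. By Corollary \ref{cor:skew}, $\tilde c$ is Koenigs.
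\end{proof}

\section{Conclusion}

A regular conjugate pattern is Koenigs exactly when its affine relations can be made skew-symmetric (Corollary \ref{cor:skew}). The one-form, the Laplace invariants and the angle condition are three readings of the ratio \eqref{eq:qi}. The conic of Koenigs solves the cyclic system \eqref{eq:conic}, and the scaling factors of a dual are, up to the sign $\varepsilon$, a potential of the skew weight \eqref{eq:diff}.

These identities take the place of the determinant, Menelaus' theorem, the length recursion and the inscribed angle theorem in \cite{Del}. They also cover squares whose six points are not distinct, which are handled there by a limit argument. The M\"obius part rests on the same lift as in \cite{Del}. Here the single formula \eqref{eq:transf} carries regularity, conjugacy and the Koenigs property to the transformed pattern.

\end{document}
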